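\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\large\bf Geometric Transitions, Wrapped Five-Branes\\ and Non-K\"ahler Geometries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine, with no symmetry assumption, which five-brane charges the resolved side of a geometric transition can carry. On any small resolution, colour and flavour five-branes source a Hermitian metric obeying the Bianchi identity if and only if their charge remains effective after every flop. The allowed charges form an explicit polytope, which reduces to the origin when there are no flavours. We also obstruct five-brane throats on all unflavoured rational curves, contractible or not. On the flux side we prove that the deformation parameter is bounded below by a scale of the form of the gluino condensate.
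\end{abstract}

\section{Introduction}

In a geometric transition, branes wrapped on the two-cycles of a resolved singularity are traded for flux through the three-cycles of its deformation \cite{vafa,civ}. Becker, Becker, Dasgupta and Tatar \cite{bbdt} proposed such a transition for the type I and heterotic strings. They gave local metrics for both sides, and conjectured that five-branes on a $P^1$ in one non-K\"ahler complex manifold are dual to flux on another. Further backgrounds for the resolved side were proposed in \cite{later}.

The best understood global solutions are those on the conifold with $SU(2)\times SU(2)$ symmetry. The flux side contains the solution of \cite{mn} and the family of \cite{cnp,mm}, whose existence has recently been proved in \cite{fgf,pr}. On the resolved side, the symmetric solutions with five-brane charge end in a singularity before the curve is reached \cite{mn,fgf}. This leaves open whether the symmetry is at fault, what happens for other singularities, and when flavour branes cure the problem. In mathematical terms the metric is a positive Green current for the five-brane cycle. Bost, Gillet and Soul\'e \cite{bgs} showed that positive Green forms need not exist, so the possibility of an obstruction is known. What we add is a criterion.

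Our first aim is to settle the question for every small resolution and every configuration of colour and flavour five-branes. The answer (Result 1) is a finite list of linear inequalities on the charges. These say that the rank of every gauge group in every Seiberg dual frame is non-negative.

Our second aim is to treat curves that cannot be contracted. We show (Result 2) that $N$ five-branes on a genus $g$ curve in a Calabi--Yau threefold, meeting $n$ flavours, can have the usual five-brane singularity only if $n\geq 2(1-g)N$.

Our third aim concerns the flux side. For any deformation of any isolated Calabi--Yau singularity, we bound the deformation parameter from below by the exponential of minus an area divided by the flux (Result 3).

For the proposal of \cite{bbdt} the consequence is that the transition is forced. Without flavours there is no background with the branes localized on the exceptional curves, while the deformed space accepts the same charges as smooth flux.

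We use only the Bianchi identity and the positivity of the metric. Our obstructions therefore apply to all supersymmetric solutions of the equations in Section 2. Our existence statements concern these two conditions only; we do not solve the dilaton equation.

\section{Torsional Backgrounds and Five-Brane Sources}

Four-dimensional supersymmetry with three-form flux requires a complex threefold with a holomorphic volume form $\Omega$ and a Hermitian form $J$ such that \cite{hs}
\be
H=i(\partial-\bar\partial)J,\qquad d(|\Omega|_J\,J^2)=0 .
\ee
This covers heterotic and type II NS5-branes. After S-duality and a rescaling of the metric by the dilaton, it also covers type I and type IIB D5-branes. Put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$ and $\omega=J/\pi\alpha'$, so that $H=-4\pi^2\alpha'\,d^c\omega$. For five-branes on a holomorphic one-cycle $Z$ the Bianchi identity is
\be\label{bi}
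dd^c\omega=-[Z].
\ee
By a \emph{background} for $Z$ we mean a locally integrable real $(1,1)$-form which solves (\ref{bi}) as a current and is smooth and positive outside an analytic curve. For $N$ flat five-branes at $w=0$ in $\mathbb C^2$ it has the singular part $N|w|^{-2}dd^c|w|^2$ \cite{chs}. We write $|Z|$ for the support of $Z$, and $\lesssim$ for an inequality up to a constant.

We need two facts from complex analysis.

\medskip\noindent
(E) \emph{Let $\omega$ be smooth, positive and $dd^c$-closed outside an analytic curve in a threefold. Then $\omega$ is locally integrable, and it solves (\ref{bi}) for a cycle $Z$ on that curve with non-negative real coefficients} \cite{ext}. Each coefficient is the integral of $-d^c\omega$ over a linking three-sphere.

\medskip\noindent
(V) \emph{A compact curve has arbitrarily small neighbourhoods $U$ with $H^q(U,\mathcal F)=0$ for all $q\geq2$ and all coherent sheaves $\mathcal F$} \cite{dem}.

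\medskip
By (V), a smooth closed real $(2,2)$-form $\Theta$ equals $dd^cb$ near a compact curve, with $b$ a smooth real $(1,1)$-form. Indeed, $\Theta=d\gamma$ on a neighbourhood that retracts to the curve. Since $H^3(U,\mathcal O)=0$, we can remove the $(0,3)$ and $(3,0)$ parts of $\gamma$. Then $\gamma^{1,2}$ is $\bar\partial$-closed, and hence $\bar\partial$-exact because $H^2(U,\Omega^1)=0$. Substituting gives the claim. The curves we consider also have K\"ahler neighbourhoods, since transverse discs define a line bundle that is ample on them. We call such a K\"ahler form $\kappa$.

In the heterotic and type I theories, (\ref{bi}) has an extra term $\Theta\propto{\rm tr}R\wedge R-{\rm tr}F\wedge F$. Suppose that it vanishes, as for the standard embedding, or more generally that it is smooth across the branes. Then $\omega\mapsto\omega\mp b+\Lambda\kappa$, with $\Lambda$ large, removes or restores it. Results 1 and 2 therefore hold unchanged with this term.\footnote{They do not cover curvature terms that are themselves singular on the curve. Such terms can act as additional sources, as in the throats of \cite{ci}. Orientifold five-planes, near which the metric is not positive, are also excluded.}

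Our quantitative tool is a formula of Lelong--Jensen type. Let $u$ be a smooth function whose shells $\{t_1\le u\le t_2\}$ are compact, and let $\beta$ be a smooth closed real two-form. Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Put $\chi_t=\chi(u-t)$ and $\chi_t'=\chi'(u-t)$, and define an area and a flux by
\be
m_\beta(t)=\int\chi_t'\,du\wedge d^cu\wedge\beta\wedge\omega,\qquad
Q_\beta(t)=-\int d\chi_t\wedge\beta\wedge d^c\omega .
\ee
Apply Stokes' theorem to $\chi_t'\,d^cu\wedge\beta\wedge\omega$, and use
\[
d^cu\wedge d\omega=-du\wedge d^c\omega+\tfrac{i}{2\pi}(\bar\partial u\wedge\bar\partial\omega-\partial u\wedge\partial\omega).
\]
After integrating the last two terms by parts we find
\be\label{run}
\frac{dm_\beta}{dt}=\int\chi_t'\,dd^cu\wedge\beta\wedge\omega-Q_\beta(t)
-\frac1\pi\,{\rm Im}\int\chi_t'\,\bar\partial u\wedge\bar\partial\beta^{2,0}\wedge\omega .
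\ee
This also holds when $\omega$ is a current. It expresses the logarithmic running of areas, familiar from \cite{mn,mm}, without any symmetry.

\section{Colour Five-Branes and Flop Transitions}

Let $X\to Y$ be a small resolution of a germ $(Y,p)$ of a Gorenstein threefold singularity. Then $Y$ is an isolated compound Du Val singularity, and $X$ retracts onto a tree $E=C_1\cup\dots\cup C_\ell$ of rational curves \cite{reid}. This class contains the conifold, Reid's pagodas and Laufer's curves.

There are finitely many small resolutions $X_\sigma$ of $Y$, related by flops, with exceptional curves $E_\sigma=\bigcup C_i^\sigma$. If $K$ is the link of $p$, then $H^2(X_\sigma,\R)=H^2(K,\R)$ for every $\sigma$. \emph{The nef cones of the $X_\sigma$ cover this vector space} \cite{km}.

Fix a flavour cycle $F=\sum n_aF_a$, where $n_a>0$ and the $F_a$ are irreducible curve germs through $p$. They may be singular, and $F$ may be zero. We use the same letter for its strict transforms. The manifold
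\[
M=X_\sigma\setminus(E_\sigma\cup|F|)
\]
does not depend on $\sigma$. Since $H^3(X_\sigma)=H^4(X_\sigma)=0$, we have
\[
H^3(M,\R)\cong H^4(X_\sigma,M;\R),
\]
and the right side has a basis given by the components of $E_\sigma\cup|F|$. A cycle $Z=\sum N_iC_i+F$ on $X$ is thus the same as a flux class $h\in H^3(M,\R)$. The same class determines a cycle on each model,
\be
Z_\sigma=\sum_iN_i^\sigma\,C_i^\sigma+F .
\ee

These charges are easy to compute. For a divisor $D$ containing no flavour branch, the flux of $h$ through the link of $D$ is the intersection number $D\cdot Z_\sigma$, evaluated on any model. Let $D_i^\sigma$ be a generic disc in $X_\sigma$ transverse to $C_i^\sigma$. Then $N_i^\sigma=D_i^\sigma\cdot Z$, which is an affine function of $N_1,\dots,N_\ell$. Finally, let $h_\sigma$ be the class with no colour branes on $X_\sigma$, that is, with $Z_\sigma=F$.

\medskip\noindent
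{\bf Result 1.} \emph{The following are equivalent.}
\begin{itemize}
\item[(a)] \emph{Some neighbourhood of $E$ carries a background for $Z$ that is smooth outside $E\cup|F|$.}
\item[(b)] \emph{$N_i^\sigma\geq0$ for all $i$ and all $\sigma$.}
\item[(c)] \emph{The class $h$ lies in the convex hull of the classes $h_\sigma$.}
\end{itemize}

\noindent
Assume (a). The background is a smooth positive $dd^c$-closed form on $M$, with class $h=-[d^c\omega]$. View $M$ as a subset of $X_\sigma$ and apply (E). This gives (b).

Assume (b). The differences $h-h_\sigma$ have no residue along $F$, so they lie in $H^3(K,\R)$, which is Poincar\'e dual to $H^2(K,\R)$. If (c) fails, there is a class $\delta\in H^2(K,\R)$ with $\langle h-h_\sigma,\delta\rangle<0$ for every $\sigma$. Choose $\sigma$ such that $\delta$ is nef on $X_\sigma$. Then $\delta=\sum\delta_i[D_i^\sigma]$ with $\delta_i=\delta\cdot C_i^\sigma\geq0$, and
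\be
\langle h-h_\sigma,\delta\rangle=\sum_i\delta_i\,N_i^\sigma\geq0 .
\ee
This contradiction proves (c).

Assume (c). We first construct a background for $F$ alone on each $X_\sigma$. The flavour branes meet $E_\sigma$ in finitely many points $q$. Near each of them we use the standard kernel \cite{skoda,bgs}
\[
G(x)=-\log|x|^2\,(dd^c\log|x|^2)^2
\]
on $\mathbb C^3$. It is positive on the unit ball and satisfies $dd^cG=-\delta_0$. Take coordinates centred at $q$, and a cutoff $\eta_q\geq0$ that equals $1$ near $q$ and is supported in $|x|<1/2$. Set
\be
\gamma_q(x)=\int_{y\in F}\eta_q(y)\,G(x-y).
\ee
For $|x|<1/2$ this is a semipositive integrable $(1,1)$-form, smooth off $|F|$. Near $q$ the current $dd^c\gamma_q+[F]$ is smooth, because it involves only points $y$ where $d\eta_q\neq0$.

On a small enough neighbourhood of $E_\sigma$, the cycle $F$ lies within these neighbourhoods of the points $q$. There we have $dd^c\sum\eta_q\gamma_q=-[F]+\Theta$, with $\Theta$ smooth and closed. Write $\Theta=dd^cb$ as in Section 2. After shrinking once more,
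\be
\omega_\sigma=\sum_q\eta_q\gamma_q-b+\Lambda\kappa
\ee
is positive for large $\Lambda$. It is a background for $F$ on $X_\sigma$, so its class is $h_\sigma$.

All the $\omega_\sigma$ are forms on $M$ near $p$, where they can be added. If $h=\sum\lambda_\sigma h_\sigma$ is a convex combination, then $\sum\lambda_\sigma\omega_\sigma$ is smooth, positive and $dd^c$-closed on $M$, with class $h$. By (E) it is a background for $Z$ on $X$. This proves (a) and completes the proof.

\medskip
When $F=0$ every $h_\sigma$ vanishes. Hence \emph{no non-zero configuration of five-branes on the exceptional curves has a background}, however the metric behaves near them. In particular, the open string metrics of \cite{bbdt} cannot be completed around a contractible $P^1$ without further sources.

For the $A$-type geometries the polytope has a closed form. Let $Y$ be $xy=f_0\cdots f_\ell$, where the $f_j(z,v)$ define distinct smooth branches through the origin. The small resolutions correspond to the orderings of the factors \cite{reid}. For $I\subset\{0,\dots,\ell\}$ put $f_I=\prod_{j\in I}f_j$. For generic $\lambda$, the transverse discs are
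\[
D_I=\{x=\lambda f_I,\ \lambda y=f_{I^c}\},
\]
so (b) says that $D_I\cdot Z\geq0$ for all $I$. A principal divisor satisfies ${\rm div}(f)\cdot Z=\sum n_a\ord_af$, where $\ord_a$ is the order of vanishing at $p$ on the normalization of $F_a$.

For $\ell=1$, the sum $D_{\{0\}}+D_{\{1\}}$ is the divisor of $x-\lambda f_0-\lambda'f_1+\lambda\lambda'y$. The flopped charge is therefore $n-N$, and a background exists exactly when
\be\label{sd}
0\leq N\leq n,\qquad n=\sum_an_a\min(\ord_ax,\ord_ay,\ord_af_0,\ord_af_1).
\ee
On the conifold with $N_f$ smooth flavour branches, this is $N\leq N_f$. On the pagoda $f_{0,1}=z\mp v^k$, with $N_f$ flavours along $x=y=f_0=0$, it is $N\leq kN_f$. These are the bounds for a supersymmetric vacuum of massless SQCD and of its adjoint extension \cite{sks}. That flops act on the ranks as Seiberg dualities is well known \cite{flop}. Result 1 shows that these ranks decide whether the back-reacted metric exists.

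For general $\ell$, suppose that no flavour branch lies in $x=0$. The divisor of $x-\lambda f_I$ is $D_I+\sum_{j\in I}\{x=f_j=0\}$. With $k_j=\{x=f_j=0\}\cdot Z$, the criterion becomes
\be
\sum_{j\in I}k_j\leq\rho(I)\equiv\sum_an_a\min(\ord_ax,\ord_af_I)\qquad\mbox{for all }I .
\ee
Here the $k_j$ are fixed by $\sum_{j<i}k_j=\rho(\{0,\dots,i-1\})-N_i$ for $1\le i\le \ell+1$, with $N_{\ell+1}=0$.

\section{Five-Brane Throats and General Curves}

A curve that cannot be contracted has no flop, but (\ref{run}) still applies. Let $C$ be a smooth compact curve in any complex threefold, and let $d$ be the degree of its normal bundle. Write $Z=NC+Z'$, where $Z'$ does not contain $C$ and may include other colour branes. Let $n$ be the sum, over the branches of $Z'$ meeting $C$, of the multiplicity times the order of vanishing of the ideal of $C$.

Fix a smooth Hermitian form $\theta$, and let $r$ be comparable to the distance from $C$. The mass of a tube around $C$ is
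\be
\mu(\epsilon)=\int_{r<\epsilon}\omega\wedge\theta^2 .
\ee
If $\omega$ is no more singular than a flat five-brane, that is, if $|\omega|\lesssim{\rm dist}(\cdot,|Z|)^{-2}$, then $\mu(\epsilon)\lesssim\epsilon^2$.

\medskip\noindent
{\bf Result 2.} \emph{If $Nd+n<0$, every background for $Z$ near $C$ satisfies $\mu(\epsilon)\gtrsim\epsilon^2\log(1/\epsilon)$ for small $\epsilon$. Conversely, if $d\geq0$ and $N>0$, then $Z=NC$ has a background near $C$ with $|\omega|\lesssim r^{-2}$.}

\medskip
We start by writing $C$ as the zero set of a section. Transverse discs extend the determinant of the normal bundle to a line bundle $L$ near $C$. The obstruction to Serre's construction \cite{oss} lies in $H^2(U,L^{-1})$, which vanishes by (V). So there is a rank two bundle $V$ on $U$ with a section $w$ vanishing transversally and exactly on $C$. The restriction $V|_C$ is the normal bundle.

Give $V$ a Hermitian metric, with Chern connection $D$, curvature $R$ and Chern forms $c_1,c_2$. Take $r=|w|$ and $u=\log r^2$, and off $C$ define
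\be
\zeta=\frac{i}{2\pi}\frac{\langle Rw,w\rangle}{r^2},\qquad \alpha=dd^cu+\zeta,\qquad\beta=dd^cu+c_1 .
\ee
We have $|\zeta|\lesssim1$ and $|\nabla\zeta|\lesssim r^{-1}$. Also
\be\label{chs}
\alpha+du\wedge d^cu=\frac{i}{2\pi}\frac{\langle Dw,Dw\rangle}{r^2},
\ee
and $\alpha\geq0$ by the Cauchy--Schwarz inequality. The line spanned by $w$ and the quotient line have Chern forms $-dd^cu$ and $\beta$. The Bott--Chern formula for this exact sequence \cite[Corollary 1(b)]{tam} reads
\be\label{bc}
dd^cu\wedge\beta=dd^c\zeta-c_2 .
\ee

We now evaluate the terms in (\ref{run}) as $t=\log\epsilon^2\to-\infty$. Stokes' theorem and (\ref{bi}) give
\be
Q_\beta(t)=\int_Z(1-\chi_t)\,c_1+\int_{Z'}d\chi_t\wedge d^cu\ \longrightarrow\ Nd+n .
\ee
The second integral tends to $n$ because, on a branch with parameter $\xi$ and vanishing order $k$, the function $u-k\log|\xi|^2$ is smooth.

Next, $\beta=\alpha+(c_1-\zeta)$ is a semipositive form plus a bounded one, and $|du|\lesssim r^{-1}$. Hence
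\be
m_\beta(t)\gtrsim-\epsilon^{-2}\mu(\epsilon).
\ee

Finally, fix $t_0$ and put $\psi=\chi_t-\chi_{t_0}$. By (\ref{bc}), the first term on the right of (\ref{run}) integrates over $[t,t_0]$ to $\int\psi\,(dd^c\zeta-c_2)\wedge\omega$. The $c_2$ part is bounded, since $\omega$ has finite mass. The difference $\psi\,dd^c\zeta-dd^c(\psi\zeta)$ is of size $r^{-2}$ and is supported in the two shells $u\approx t$ and $u\approx t_0$. It therefore contributes $O(1+\epsilon^{-2}\mu(\epsilon))$. The remaining piece is
\[
\int dd^c(\psi\zeta)\wedge\omega=-\int_{Z'}\psi\zeta ,
\]
which is bounded.

The last term of (\ref{run}) vanishes, because $\beta$ has type $(1,1)$. Integrating (\ref{run}) from $t$ to $t_0$ now gives
\be
\big(Nd+n+o(1)\big)(t_0-t)\gtrsim-1-\epsilon^{-2}\mu(\epsilon),
\ee
which is the first assertion.

For the converse, choose the metric on $V$ so that $c_1|_C\geq0$, and consider
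\be
\omega_0=\frac{i}{2\pi}\frac{\langle Dw,Dw\rangle}{r^2}-u\,c_1 .
\ee
This is the flat five-brane fibred over $C$, together with a running area. Using (\ref{chs}), (\ref{bc}) and $dd^c(du\wedge d^cu)=-(dd^cu)^2$, we find $dd^c\omega_0=c_2$ off $C$.

To check positivity, let $e$ be a unit vector and $e_\perp$ its component orthogonal to $\ker Dw$. The first term of $\omega_0$ is $\gtrsim|e_\perp|^2/r^2$ on $e$. Since $\ker Dw$ is within $O(r)$ of the tangent line of $C$, the second term is $\gtrsim-|u|(r+|e_\perp|)$. Their sum is bounded below, because $r|u|\to0$.

Write $c_2=dd^cb$. Then $N(\omega_0-b)+\Lambda\kappa$ is positive near $C$ for large $\Lambda$, and it is $dd^c$-closed off $C$. Its flux through a linking sphere is $N$. By (E) it is the required background.

\medskip
With trivial canonical bundle we have $d=2g-2$, so the usual throat requires
\be
n\geq2(1-g)N .
\ee
Without flavours, a background with such a throat exists exactly when $g\geq1$. This excludes every $P^1$, whatever its normal bundle. On the conifold, backgrounds exist in the range $N\leq n<2N$ by (\ref{sd}), but none has the usual throat on $C$. In that range it is the flopped charge $n-N$ that obeys the throat inequality.

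\section{Fluxes and Deformed Geometries}

Let $Y_0\subset\mathbb C^m$ be an isolated rational threefold singularity at the origin, with link $K$. This includes every isolated singularity with a crepant resolution. Let $Y_s\subset\mathbb C^m$ be the fibres of a flat deformation $\mathcal Y$ over a disc. We rescale so that everything is defined, and $Y_0$ is a topological cone, in a ball of radius $2$. Put $r=|z|$, $u=\log r^2$ and $\theta=dd^c|z|^2$.

For small $s$, the collar $\{-1\leq u\leq0\}$ of $Y_s$ is $K$ times an interval. A metric defines two quantities there, a flux and an average area in string units:
\be
h=-[d^c\omega]\in H^3(K,\R),\qquad \mathcal A=\int_{\rm collar}\omega\wedge\theta^2 .
\ee

\medskip\noindent
{\bf Result 3.} \emph{There are constants $c,s_0>0$, depending only on the family and on a choice of norm on $H^3(K,\R)$, with the following property. If $|s|<s_0$, and $\omega$ is smooth, positive and $dd^c$-closed on the regular part of $Y_s\cap\{r\le1\}$ with $h\neq0$, then}
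\be\label{scale}
|s|\geq\exp\Big(-\frac{c\,\mathcal A}{|h|}\Big).
\ee

We work in the region $|s|^\nu\leq r\leq1$ of $Y_s$, where $\nu>0$ is small and independent of $s$. By the \L ojasiewicz inequality, $Y_s$ is smooth there. All constants below are independent of $s$ and $\omega$.

We first bound the mass. Since $\theta$ is exact, $Q_\theta=0$. Since $\theta=r^2(dd^cu+du\wedge d^cu)$, equation (\ref{run}) gives
\[
\frac{d}{dt}(e^tm_\theta)\geq\int\chi_t'\,\omega\wedge\theta^2 .
\]
We also have $m_\theta\geq0$ and $m_\theta(0)\lesssim\mathcal A$. Integrating,
\be\label{mass}
\int_{t\leq u\leq0}\omega\wedge\theta^2\lesssim\mathcal A\qquad\mbox{for }t\geq2\nu\log|s|+1 .
\ee

Next we need a test form that detects $h$. For a resolution $\tilde Y$ of $Y_0$, the map $H^2(\tilde Y,\R)\to H^2(K,\R)$ is onto \cite{gm}, and $H^2(\tilde Y,\mathcal O)=0$ by rationality. So $H^2(K,\R)$ is spanned by the Chern classes of finitely many rank one reflexive sheaves on $Y_0$. Among these sheaves and their duals, Poincar\'e duality lets us choose $\mathcal L$ with $\langle h,c_1(\mathcal L)\rangle\gtrsim|h|$.

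Pair generators of $\mathcal L^*$ with generators of $\mathcal L$. This gives a holomorphic matrix $A$ which has rank one on $Y_0\setminus0$ and whose image there is $\mathcal L$. Extend its entries to $\mathbb C^m$. On $\mathcal Y$, each $2\times2$ minor of $A$ is $s$ times a holomorphic function. The \L ojasiewicz inequality gives $|A|+|s|\gtrsim r^a$ for some $a$. For small $\nu$, the matrix $A/|A|$ is therefore close to rank one throughout our region.

Let $\Psi(A)$ be the top eigenline of $AA^\dagger$. It depends smoothly on $A$ near the rank one matrices. Define $\beta$ as the pull-back of the Fubini--Study form by $\Psi(A(z))$. This form is closed, and its class on the collar is $-c_1(\mathcal L)$. As $dd^c\omega=0$, the flux $Q_\beta$ does not depend on $t$, and
\be\label{flux}
-Q_\beta\gtrsim|h| .
\ee

The form $\beta$ is nearly semipositive and nearly of type $(1,1)$. To see this, pick near any point a column of $A$ whose length is comparable to $|A|$. It defines a holomorphic map $\Phi$ to projective space. As functions of a matrix, $\Psi$ and $\Phi$ agree on the rank one locus, which is a manifold cut out by the minors. In an affine chart, $\Psi-\Phi$ is thus a combination of the minors and their conjugates, with smooth coefficients homogeneous of degree $-2$ in $A$.

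Now replace each minor by $s$ times a holomorphic function. It follows that, on $Y_s$, the form $\beta-\Phi^*\omega_{FS}$ is the restriction of an ambient two-form with $C^1$ norm $\lesssim|s|r^{-a'}$, for some $a'$. The form $\Phi^*\omega_{FS}$ is semipositive of type $(1,1)$, and restriction commutes with $\bar\partial$ and with the decomposition into types. Taking $\nu\leq1/(a'+2)$, we obtain
\be
\beta^{1,1}\gtrsim-r^2\theta,\qquad|\bar\partial\beta^{2,0}|\lesssim r^2 .
\ee

The forms $dd^cu$ and $du\wedge d^cu$ are semipositive and of size $r^{-2}$. Hence both $m_\beta(t)$ and, by (\ref{run}), $dm_\beta/dt+Q_\beta$ are bounded below by a constant times $-\int\chi_t'\,\omega\wedge\theta^2$. Integrate from $t_1=2\nu\log|s|+2$ to $0$, and use (\ref{mass}), (\ref{flux}) and $m_\beta(0)\lesssim\mathcal A$. The outcome is
\[
|h|\,|t_1|\lesssim\mathcal A ,
\]
which gives (\ref{scale}). For $s=0$ we let $t_1\to-\infty$ and conclude that $h=0$.

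\medskip
The area plays the role of $1/g_{YM}^2$, so (\ref{scale}) has the form of the gluino condensate of \cite{vafa}. It is optimal up to the constant $c$, even among supersymmetric solutions. For the solution of \cite{mn}, in the coordinates of \cite{mm}, one has $r^2=|s|\cosh\tau$, and the coefficients of $\omega$ grow like $N\tau$. Hence $\mathcal A\lesssim N\log(1/|s|)$.

The case $s=0$ applies to singularities that cannot be deformed, such as the cone over the first del Pezzo surface \cite{alt}. Neither the cone nor any resolution of it carries flux through the link, even if the metric is allowed to be singular on the exceptional set. This is a five-brane counterpart of the supersymmetry breaking proposed in \cite{dsb}.

It remains to check that deformation removes the obstruction of Section 3. A compound Du Val point is a hypersurface singularity. Its Milnor fibre $Y_s$ is Stein and 2-connected, so $H^3(Y_s)\to H^3(K)$ is onto.

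On a Stein threefold every class in $H^3(Y_s,\mathbb C)$ has an antiholomorphic representative $\gamma$. Dolbeault vanishing gives $\gamma=\bar\partial\xi$ and then $-\partial\xi=\bar\partial b$, with $b$ of type $(1,1)$. It follows that $dd^cb=0$ and $[d^cb]=\frac{i}{2\pi}[\gamma]$. Choose $\gamma$ so that this class restricts to $-h$. Then ${\rm Re}\,b+\Lambda\theta$ is positive on a slightly smaller ball for large $\Lambda$. So every colour charge is carried by a smooth source-free background on $Y_s$. For the conifold, the dilaton equation can be solved as well \cite{fgf,pr}.

\section{Conclusions}

We have classified the five-brane charges that the Bianchi identity allows on any small resolution. They form the convex hull of the configurations that have no colour branes in some flopped model. With no flavours, the resolved side of the transition in \cite{bbdt} has no background with localized branes. The deformed side always has one, and its deformation parameter obeys (\ref{scale}). Within supergravity, the replacement of branes by flux is therefore unavoidable.

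We have not shown that the dilaton equation can be solved throughout the polytope, nor treated curvature corrections that are singular on the branes. The field-theoretic part of the conjecture of \cite{bbdt} also lies beyond these methods.

\end{document}
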